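\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks[4]

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\K}{\mathbb K}
\newcommand{\be}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\bF}{\mathbf F}
\newcommand{\mm}{\mathfrak m}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Li}{\operatorname{Li}_2}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title{On Zagier's Duality for Nahm Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zagier predicted that inverting the matrix of a modular Nahm sum gives another modular Nahm sum. Wang disproved this and asked for the correct formulation. We prove a corrected duality in every rank, for all matrices whose Nahm equation has no multiple solutions and no solutions at infinity: each modular Nahm sum can be rewritten as a finite combination of Nahm sums whose termwise dual is a nonzero modular function. If moreover the solutions form one Galois orbit, then Zagier's prediction holds as stated. The main step is a positivity theorem for the modular transformation of the underlying $q$-difference system.
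\end{abstract}

\maketitle

\section{Introduction and Main Results}
The Rogers--Ramanujan identities show that
$$q^{-1/60}\sum_{n\geq0}\frac{q^{n^2}}{(q;q)_n},\qquad q^{11/60}\sum_{n\geq0}\frac{q^{n^2+n}}{(q;q)_n}$$
are modular functions. We write $(a;q)_n=\prod_{0\le k<n}(1-aq^k)$, $e(x)=e^{2\pi ix}$, $q^x=e(\tau x)$ and $A[x]=x^{\mathrm T}Ax$. For a vector $n$ we put $(q;q)_n=\prod_i(q;q)_{n_i}$. Nahm \cite{Nahm} asked for all rational triples $(A,B,C)$, with $A$ symmetric and positive definite of size $r$, such that
$$f_{A,B,C}(q):=\sum_{n\in\Z_{\geq0}^r}\frac{q^{\frac12A[n]+n\cdot B+C}}{(q;q)_n}$$
is modular. The weight can only be zero \cite{VZ}, so \emph{modular} will mean invariant under a subgroup of finite index in $\mathrm{SL}_2(\Z)$ and meromorphic at the cusps.

The problem was solved for $r=1$ by Zagier \cite{Zagier}, and a classification for $r=2$ appears in a recent preprint of Hakimoglu-Brown \cite{HB}. For general $r$, Calegari, Garoufalidis and Zagier \cite{CGZ} proved a necessary condition in the Bloch group. One of the main sources of candidates in higher rank is the involution
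$$(A,B,C)^\star:=\Big(A^{-1},\ A^{-1}B,\ \tfrac12A^{-1}[B]-\tfrac r{24}-C\Big),$$
which Zagier \cite[p.\ 50]{Zagier} expected to preserve modularity. So far the dual sums have had to be treated case by case. For instance, the fourth of Zagier's rank two examples reduces at once to the Rogers--Ramanujan identities, whereas its dual, the fifth, was settled only by Cao, Rosengren and Wang \cite{CRW}. Shi and Wang \cite{SW} studied duals in rank three, and Yoshida \cite{Yoshida} gave a physical interpretation of a dual pair in rank eight.

Wang \cite{Wang} showed that the expectation is false in general, and posed the problem of formulating it correctly. More counterexamples were given by Cao and Wang \cite{CW}. We give a corrected formulation and prove it in all ranks, under a hypothesis on $A$ alone.

Let $\be_1,\dots,\be_r$ be the unit vectors and $L:=\Z^r+A\Z^r$. A \emph{solution of Nahm's equation} is a homomorphism $\sigma:L\to\CC^\times$ such that
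\begin{equation}\label{nahm-eq}
\sigma(\be_i)+\sigma(A\be_i)=1,\qquad 1\le i\le r.
\end{equation}
With $x_i=\sigma(\be_i)$, this is the system $1-x_i=\prod_jx_j^{A_{ij}}$ together with a consistent choice of roots. The solution is \emph{simple} if
$$\delta(\sigma):=\det\big(\diag(x_i)+A\diag(1-x_i)\big)\neq0.$$
There is a unique positive solution $\sigma_0$, and it is simple. We call $A$ \emph{proper} if for every nonzero $u\in\R^r$ there is an $i$ such that the maximum of the three numbers $0,u_i,(Au)_i$ is attained only once. This is what we mean by having no solutions at infinity. We call $A$ \emph{non-degenerate} if it is proper and all solutions are simple. Both notions are invariant under $A\mapsto A^{-1}$.

\begin{theorem}\label{thm-dual}
Let $A$ be non-degenerate and let $f_{A,B,C}$ be modular. Then there are finitely many $a_j\in\CC$, $B_j\in B+L$ and $C_j\in\Q$ such that
\begin{equation}\label{rewrite}
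f_{A,B,C}=\sum_ja_jf_{A,B_j,C_j}
\end{equation}
and such that
\begin{equation}\label{dual-sum}
f^\star:=\sum_ja_jf_{(A,B_j,C_j)^\star}
\end{equation}
is a nonzero modular function. For $q=e^{-h}$ and $h\to0^+$, we have $f^\star/f_{(A,B,C)^\star}=1+O(h^k)$ for every $k$.
\end{theorem}

For these matrices, then, the only possible obstruction to Zagier's duality is a linear relation between Nahm sums which the involution does not respect. Such relations can sometimes be excluded by arithmetic.

\begin{theorem}\label{thm-exact}
Let $A$ be proper, and suppose that all solutions of \eqref{nahm-eq} are Galois conjugate over $\Q$. Then, for all $B$ and $C$, the sum $f_{A,B,C}$ is modular if and only if $f_{(A,B,C)^\star}$ is modular.
\end{theorem}

The matrix $\left(\begin{smallmatrix}4&1\\1&1\end{smallmatrix}\right)$ of the fourth example is proper, and its equation reduces to the irreducible quartic $x^4+x^2=1$. Hence the modularity of the fifth example is a special case of Theorem \ref{thm-exact}.

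Non-degenerate matrices are dense in every rank (see Section \ref{sec-remarks}). The hypothesis is nevertheless a real restriction. The other nine examples in Zagier's rank two list are not proper, and neither is Wang's counterexample. We do not settle the degenerate case.

In Section \ref{sec-trans} we express the action of $\tau\mapsto-1/\tau$ on Nahm sums by an operator $\Omega$ that continues analytically from the upper to the lower half-plane, where it governs the sums for $A^{-1}$. The construction follows ideas from the state integrals of Andersen and Kashaev \cite{AK} and the modular $q$-holonomic modules of Garoufalidis and Wheeler \cite{GW}. In Section \ref{sec-pos} we show that $\Omega^2$ is given by a 3D index in the sense of \cite{DGG}, and that it has a positivity property as $q\to1$. A link between state integrals and the 3D index was conjectured for knots in \cite{GGM}, and the asymptotics of the index of a knot were investigated in \cite{HKS,GW2}. In Section \ref{sec-proof} we use positivity to split off the modular part of the system, on the model of Deligne's semisimplicity theorem \cite{Deligne}.

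\section{A Transformation Formula}\label{sec-trans}
From now on $A$ is proper. Put $G=L/\Z^r$, $d=|G|$ and $\Lambda=\{n\in\Z^r:An\in\Z^r\}$, the lattice dual to $L$. The rule
$$\beta(n+Am,\lambda):=m\cdot\lambda\bmod\Z\qquad(n,m\in\Z^r,\ \lambda\in L)$$
defines a non-degenerate symmetric form $G\times G\to\Q/\Z$. For $\tau\in\CC$ and $\xi\in\CC^r$, let $V(\tau,\xi)$ be the space of functions $f:L\to\CC$ satisfying
\begin{equation}\label{rec}
f(\lambda)=f(\lambda+\be_i)+q^{\xi_i+\lambda_i+A_{ii}/2}f(\lambda+A\be_i),\qquad1\le i\le r.
\end{equation}
For $\tau$ in the upper half-plane $\HH$, it contains the partial sums
$$F_c(\lambda)=F_c(\lambda;\tau,\xi):=\sum_{n\geq0,\ An+\lambda\in c}\frac{q^{\frac12A[n]+n\cdot(\xi+\lambda)}}{(q;q)_n},\qquad c\in G,$$
and their total $F(\lambda)=f_{A,\xi+\lambda,0}(q)$.

\begin{lemma}\label{lem-finite}
There is a finite set $L_0\subset L$ such that \eqref{rec} expresses every $f(\lambda)$ through the values on $L_0$. The coefficients are integer combinations of monomials $q^{a+n\cdot\xi}$ with $a\in\Q$ and $n\in\Z^r$.
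\end{lemma}
\begin{proof}
By properness and compactness there is $\varepsilon>0$ such that, for each unit vector $u$, one of the triples $(0,\be_i,A\be_i)$ has an entry $v$ with $u\cdot(v-v')\geq\varepsilon$ for both other entries $v'$. Take $u=\lambda/|\lambda|$. Then \eqref{rec} expresses $f(\lambda)$ through the two values $f(\lambda-v+v')$, and $|\lambda-v+v'|<|\lambda|$ if $|\lambda|$ is large.
\end{proof}

Taking $\tau=0$, we see that \eqref{nahm-eq} has finitely many solutions and that their values are algebraic units. If they are all simple, they form a basis of $V(0,\xi)$.

For $I\subset\{1,\dots,r\}$ let $\one_I$ be the indicator vector, and let $\Pi_I$ be the parallelepiped spanned by $A\be_i$ $(i\in I)$ and $\be_i$ $(i\notin I)$. Let $v_I$ be the sum of these $r$ vectors. Their determinant is the principal minor $\det A_I>0$. For $f\in V(\tau,\xi)$, $g\in V(-\tau,-\xi)$ and generic $y\in\R^r$, define
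\begin{equation}\label{pairing}
\langle f,g\rangle:=\sum_I\ \sum_{\lambda\in L,\ y\in\lambda+\Pi_I}q^{\one_I\cdot(\xi+\lambda)+\frac12A[\one_I]}f(\lambda+v_I)g(-\lambda).
\end{equation}

\begin{lemma}\label{lem-pairing}
The sum \eqref{pairing} does not depend on $y$, and $\langle f,g\rangle=\langle g,f\rangle$.
\end{lemma}
\begin{proof}
Fix $\mu\in L$, $I$ and $i\notin I$, and put $w=v_I-\be_i$. The facet of $\mu+\Pi_I$ through $\mu$ that omits the edge $\be_i$ is shared by the cells $(I,\mu)$, $(I\cup\{i\},\mu)$ on one side and $(I,\mu-\be_i)$, $(I\cup\{i\},\mu-A\be_i)$ on the other. By \eqref{rec} for $f$ on the first side and for $g$ on the second, each pair contributes
$$q^{\one_I\cdot(\xi+\mu)+\frac12A[\one_I]}f(\mu+w)g(-\mu).$$
So the sum does not jump when $y$ crosses a facet. The substitution $\lambda\mapsto-\lambda-v_I$, $y\mapsto-y$ gives the symmetry.
\end{proof}

Let $\tau=b^2$ with $\re b>0$, so that $\tau\in\CC':=\CC\setminus(-\infty,0]$. Put $c_b=i(b+b^{-1})/2$, $\varrho=\im c_b$ and $\mm=|b|+|b|^{-1}$. Faddeev's function is the meromorphic continuation of
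\begin{equation}\label{faddeev}
\Phi_b(w)=\exp\int_{\R+i0}\frac{e^{-2iwt}\,dt}{4t\sinh(bt)\sinh(t/b)},\qquad|\im w|<\varrho.
\end{equation}
We put $\varphi_b(z)=\kappa\Phi_b(c_b-z)$, where $\kappa=e\big(\frac18+\frac{\tau+1/\tau}{24}\big)$. We need the following standard facts \cite[Appendix]{AK}, \cite{FKV}. We have $\varphi_b=\varphi_{1/b}$. The poles are at $-i(nb+m/b)$ for integers $n,m\geq0$, and the residue at $0$ is $-1/(2\pi i)$. Moreover,
\begin{subequations}
\begin{gather}
\varphi_b(z+ib)=(1-e^{-2\pi bz})\varphi_b(z),\label{phi-shift}\\
\Phi_b(w)\Phi_b(-w)=e^{\pi iw^2+\pi i(\tau+1/\tau)/12},\label{phi-inv}\\
\int_{\R+i0}\varphi_b(z)e(pz)\,dz=\kappa\,\overline{\varphi_{\bar b}(-\bar p)},\qquad0<\im p<\varrho.\label{phi-fourier}
\end{gather}
\end{subequations}

\begin{lemma}\label{lem-Z}
Put $p=ib\xi$. If $\im p=Ay+w$ with $y_i,w_i>0$ and $y_i+w_i<\varrho$, then
\begin{equation}\label{Z}
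Z_A(\xi;\tau):=\int_{\R^r+iy}\prod_i\varphi_b(z_i)\,e^{-\pi iA[z]}e(p\cdot z)\,dz
\end{equation}
converges. This function $Z=Z_A$ extends holomorphically to $\CC^r\times\CC'$. The function $\lambda\mapsto Z(\xi+\lambda;\tau)$ lies in $V(\tau,\xi)$, and
\begin{gather}
Z(\xi;\tau)=Z(\tau\xi;1/\tau),\label{Z-sym}\\
Z_A(\xi;\tau)=\frac{e\big(r(\tau+1/\tau)/24\big)}{\sqrt{\det A}}\,q^{-\frac12A^{-1}[\xi]}\,\overline{Z_{A^{-1}}(A^{-1}\bar\xi;\bar\tau)}.\label{Z-dual}
\end{gather}
Uniformly for $\re\tau>0$, we have $|Z(\xi;\tau)|\le\exp O\big((\mm+|p|)^2\big)$.
\end{lemma}
\begin{proof}
Write $x_-=\max(-x,0)$. We claim that for some $\varepsilon>0$,
\begin{equation}\label{phi-bound}
\log|\varphi_b(x+iy)|\le2\pi x_-(y-\varrho)+O(y^2+\mm^2)
\end{equation}
whenever $y\geq\mm$ or $\varepsilon|x|\geq\max(|y|,\mm)$, uniformly for $\arg b$ in a compact subset of $(-\pi/2,\pi/2)$. We may assume $|b|\geq1$. For $w=w_0+i\alpha b$ with $w_0\le0$ and $|\alpha|\le\frac12$, move the path in \eqref{faddeev} to $t=s+i\varepsilon'(|s|+1/\mm)$, $s\in\R$, with $\varepsilon'$ small. There the integrand is $O(\mm/|t|^2)$, so $\log\Phi_b(w)=O(\mm^2)$. The other half of this horizontal strip is covered by \eqref{phi-inv}. Any point $x+iy$ is joined to the strip by $O(1+|y|/\mm)$ applications of \eqref{phi-shift}. If $\varepsilon x\geq\max(|y|,\mm)$, the factors have bounded logarithms, so $\log\varphi_b=O(y^2+\mm^2)$. The opposite sector then follows from \eqref{phi-inv}. In the remaining region we have $y\geq\mm$ and $x=O(y)$, and we multiply by factors of modulus at most $e^{O(\mm y)}$. This proves \eqref{phi-bound}. For fixed $b$ it also holds on horizontal strips away from the poles, which gives the convergence of \eqref{Z}.

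Let $0\ne x\in\R^r$. Properness, applied to $-x$, gives an $i$ such that either $x_i\neq0$ and $(Ax+x_-)_i\neq0$, or $x_i=0$ and $(Ax)_i<0$. Patch the corresponding vectors $\pm\be_i$ by a partition of unity on the sphere. We obtain a vector field $Y$, homogeneous of degree one, and $c_1>0$ such that
$$|Y(x)|\le|x|,\qquad Y(x)\cdot(Ax+x_-)\le-c_1|x|^2,$$
and $Y_i(x)\geq0$ whenever $|x_i|\le c_1|x|$. Consider the contour $z_i=x_i+i(2\mm+\eta Y_i(x))$ with $\eta>0$ small. Then \eqref{phi-bound} applies to every coordinate, and the logarithm of the modulus of the integrand is at most
$$-2\pi c_1\eta|x|^2+O\big(\eta^2|x|^2+(\mm+|p|)(|x|+\mm)\big).$$
So the integral over this contour is holomorphic and has the stated bound. It equals \eqref{Z} by Cauchy's theorem: on the contours $x+i(y+t\eta Y(x))$, $0\le t\le1$, the integrand decays exponentially, uniformly in $t$, and we may then raise each $y_i$ to $2\mm$.

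The recurrence follows from \eqref{phi-shift} on translating the contour by $ib\be_i$, and \eqref{Z-sym} follows from $\varphi_b=\varphi_{1/b}$. Finally, apply Parseval's formula to \eqref{Z}, using \eqref{phi-fourier} and the Fresnel integral
$$e^{-\pi iA[x]}=\frac{e(-r/8)}{\sqrt{\det A}}\int_{\R^r}e^{\pi iA^{-1}[k]}e(k\cdot x)\,dk.$$
The result is an integral over $\R^r+iw$, which is the right-hand side of \eqref{Z-dual}.
\end{proof}

For $\lambda,\mu\in L$ put
$$K_{\tau,\xi}(\lambda,\mu):=d^{-1/2}e(\beta(\lambda,\mu))Z(\xi+\lambda+\mu/\tau;\tau)=K_{1/\tau,\tau\xi}(\mu,\lambda).$$
As a function of $\lambda$ this lies in $V(\tau,\xi)$, and so as a function of $\mu$ it lies in $V(1/\tau,\tau\xi)$. For $\tau\in\CC'$ we define
$$\Omega_{\tau,\xi}:V(-1/\tau,-\tau\xi)\to V(\tau,\xi),\qquad(\Omega_{\tau,\xi}f)(\lambda):=\langle f,K_{\tau,\xi}(\lambda,\cdot)\rangle.$$
The symmetry of the kernel gives
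\begin{equation}\label{adjoint}
\langle\Omega_{\tau,\xi}f,g\rangle=\langle f,\Omega_{1/\tau,\tau\xi}\,g\rangle.
\end{equation}

\begin{theorem}\label{thm-S}
For $\tau\in\HH$ and $c'\in G$,
$$\Omega_{\tau,\xi}F_{c'}(\cdot\,;-1/\tau,-\tau\xi)=d^{-1/2}\sum_{c\in G}e(-\beta(c,c'))F_c(\cdot\,;\tau,\xi).$$
\end{theorem}
\begin{proof}
Let $d^{-1/2}H_{c'}(\xi,\lambda)$ be the value of the left-hand side at $\lambda$. With $\tilde q=e(-1/\tau)$,
\begin{multline}\label{H}
H_{c'}(\xi,\lambda)=\sum_{I,\mu}\tilde q^{\,\one_I\cdot\mu+\frac12A[\one_I]}e(-\beta(\lambda,\mu))Z(\xi+\lambda-\mu/\tau;\tau)\\
\times\sum_{An+\mu+v_I\in c'}\frac{\tilde q^{\frac12A[n]+n\cdot(\mu+v_I)}e((n+\one_I)\cdot\xi)}{(\tilde q;\tilde q)_n},
\end{multline}
where $(I,\mu)$ runs over the finite set in \eqref{pairing}. In each term $\beta(\lambda,\mu)=\beta(\lambda,c')-(n+\one_I)\cdot\lambda$. By Lemma \ref{lem-pairing} we may also translate $\mu$ by a representative of $c'$. Hence
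\begin{equation}\label{H-cov}
H_{c'}(\xi,\lambda)=e(-\beta(\lambda,c'))H(\xi+\lambda-c'/\tau),\qquad H(\xi):=H_0(\xi,0).
\end{equation}
In particular, the entire function $H$ has periods $\Z^r/\tau$, so $H=\sum_{n\in\Z^r}a_nq^{n\cdot\xi}$. Now \eqref{rec} gives $(1-q^{n_i})a_n=q^{(An)_i-A_{ii}/2}a_{n-\be_i}$, whence $H(\xi)=a_0f_{A,\xi,0}(q)$. By \eqref{H-cov} it remains to show that $a_0=1$. As $a_0$ is holomorphic in $\tau$, we may assume that $|\tau|$ is large.

Take $p_i=-s+i\varrho/2$ for all $i$ and let $s\to+\infty$. Then $q^{\xi_i}$ and $e(\xi_i)$ tend to zero. The shifts $-\mu/\tau$ change $\im p$ by $O(\varrho/|\tau|)$, so each $Z$ in \eqref{H}, with $\lambda=0$, is given by \eqref{Z} with small $y$. Move each path to $\im z_i=-\varepsilon$ with $\varepsilon$ small. The residue at $z=0$ contributes $1$, and all other terms are $O(e^{-2\pi\varepsilon s})$. So in $H(\xi)$ only the term with $I=\emptyset$, $n=0$ and $\mu\in\Z^r$ survives, and $H(\xi)\to1$.
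\end{proof}

\section{A Positivity Theorem}\label{sec-pos}
For $\tau\in\HH$, consider $\Omega^2:=\Omega_{\tau,\xi}\Omega_{-1/\tau,-\tau\xi}$, which maps $V(\tau,-\xi)$ to $V(\tau,\xi)$.

\begin{theorem}\label{thm-pos}
Let $A$ be non-degenerate, $B\in\R^r$ and $\tau=ih/2\pi$ with $h>0$. There are numbers $p_\sigma>0$, $\vartheta_\sigma\in\R$ and $\gamma(\tau)\neq0$ with the following property. If $f\in V(\tau,-B)$ and $g\in V(-\tau,-B)$ converge pointwise to $f_0$ and $\bar f_0$ as $h\to0$, then
\begin{equation}\label{positivity}
\gamma(\tau)^{-1}\langle\Omega^2f,g\rangle=\sum_\sigma p_\sigma e^{i\vartheta_\sigma/h}\,|\langle f_0,\sigma\rangle|^2+o(1),
\end{equation}
where $\sigma$ runs over the solutions of \eqref{nahm-eq}. If $f_0\neq0$, the right-hand side does not tend to zero.
\end{theorem}

We first compute $\Omega^2$. The tetrahedron index $J(n,k)$ of \cite{DGG} is given by
$$\psi_n(z):=\frac{(q^{1+n/2}/z;q)_\infty}{(q^{n/2}z;q)_\infty}=\sum_{k\in\Z}J(n,k)z^k,\qquad n\in\Z,\quad0<|z|<1.$$
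The quasi-periodicity of $(z;q)_\infty(q/z;q)_\infty$ gives
\begin{equation}\label{psi-inv}
\psi_n(z)=(-z)^nq^{-n/2}\psi_{-n}(z).
\end{equation}
For $n\geq0$, Euler's identities give
$$J(n,k)=\sum_{j\geq\max(0,-k)}\frac{(-1)^jq^{j(j+1)/2+nj+nk/2}}{(q;q)_j(q;q)_{j+k}}.$$
It follows that
\begin{equation}\label{J-bound}
|J(n,k)|\le(|q|;|q|)_\infty^{-3}\,|q|^{\omega(n,k)},
\end{equation}
where $\omega=nk/2$ for $n,k\geq0$, $\omega=k(k-n)/2$ for $n\geq0\geq k$, and $\omega(n,k)=\omega(-n,k-n)$ for $n\le0$. The function $\omega$ is continuous and non-negative on $\R^2$. It vanishes exactly when the maximum of $0,-n,-k$ is attained at least twice. Since
$$(1-q^{n/2}/z)\psi_n(z)=\psi_{n-1}(q^{1/2}z),\qquad(1-q^{n/2}z)\psi_n(z)=\psi_{n+1}(q^{1/2}z),$$
the function $J$ solves the recurrences
\begin{equation}\label{J-rec}
\begin{split}
a(n,k)&=q^{n/2}a(n,k+1)+q^{k/2}a(n-1,k),\\
a(n,k)&=q^{n/2}a(n,k-1)+q^{k/2}a(n+1,k).
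\end{split}
\end{equation}

\begin{lemma}\label{lem-index}
We have $(\Omega^2f)(\lambda)=\gamma(\tau)\langle f,\mathcal I(\lambda,\cdot)\rangle$, where $\gamma(\tau)\neq0$ and
$$\mathcal I(\lambda,\mu):=\sum_{n,k\in\Z^r,\ k=An+\lambda-\mu}q^{n\cdot(\xi+(\lambda+\mu)/2)}\prod_iJ(n_i,k_i).$$
\end{lemma}
\begin{proof}
The kernel of $\Omega^2$ is $\langle K_{-1/\tau,-\tau\xi}(\cdot,\mu),K_{\tau,\xi}(\lambda,\cdot)\rangle$. It lies in $V(\tau,\xi)$ as a function of $\lambda$ and in $V(-\tau,\xi)$ as a function of $\mu$. With $\zeta=\xi+\mu$ and $D=\lambda-\mu$, it equals
\begin{multline*}
\frac1d\sum_{I,\nu}\tilde q^{\,\one_I\cdot\nu+\frac12A[\one_I]}e\big(\one_I\cdot\zeta-\beta(D,\nu)\big)\\
\times Z(-\tau\zeta+\nu+v_I;-1/\tau)\,Z(\zeta+D-\nu/\tau;\tau).
\end{multline*}
This is entire in $\zeta$. Translating $\nu$, we see that $\zeta\mapsto\zeta+\alpha/\tau$ with $\alpha\in L$ multiplies it by $e(-\beta(D,\alpha))$. It therefore has an expansion of the same form as $\mathcal I$, with some coefficients $a(n,k)$ on $\Z^{2r}$ that depend only on $\tau$. For fixed $D$, the numbers $a(n,An+D)$ decay faster than any exponential. The equations \eqref{rec} in $\lambda$ and $\mu$ say that $a$ satisfies \eqref{J-rec} in each pair $(n_i,k_i)$.

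A solution of \eqref{J-rec} on $\Z^2$ satisfies
$$a(n,k+1)+a(n,k-1)=q^{-n/2}(1+q^n-q^k)a(n,k),$$
and the same with the two variables interchanged. So the solution space has dimension at most two, and solutions grow at most exponentially when one variable is fixed and the other tends to $+\infty$. If the dimension is one, then $a$ is a multiple of $\prod J$. Otherwise choose a basis $J,J'$. By \eqref{J-rec}, the alternating form
$$q^{n/2}\big(a(n,k)a'(n,k+1)-a(n,k+1)a'(n,k)\big)$$
on solutions is independent of $(n,k)$, and it is non-degenerate.

Expand our function $a$ on $\Z^{2r}$ in products of $J$ and $J'$. Consider the coefficient of the product having $J'$ in a set of positions $S\neq\emptyset$. Up to a nonzero constant, it is obtained by pairing $a$ with $J$ in the positions in $S$ and with $J'$ in the others. We may evaluate this pairing at any point $(n,k)$. Let $n^0$ minimize $A[n]$ subject to $n_i=1$ for $i\in S$ and $n_i\geq0$ for $i\notin S$. Then $n^0$ is rational, and for $i\notin S$ we have $(An^0)_i\geq0$ and $n^0_i(An^0)_i=0$. Evaluate at $(n,An)$, with $n\in\Lambda$ a large multiple of $n^0$. The factors $J$ are bounded, the factors $J'$ grow at most exponentially, and $a$ decays faster. So the coefficient is zero.

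Thus $a=\gamma(\tau)\prod J$. Theorem \ref{thm-S} gives $\Omega^2F_c=F_{-c}$, so $\gamma(\tau)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-pos}]
By Lemma \ref{lem-index}, formula \eqref{positivity} follows once we show that, for $\xi=B$ and fixed $\lambda,\mu$,
\begin{equation}\label{I-asym}
\mathcal I(\lambda,\mu)=\sum_\sigma p_\sigma e^{i\vartheta_\sigma/h}\,\overline{\sigma(\lambda)}\,\sigma(\mu)+o(1).
\end{equation}
Put $u=-hn/2+i\theta$ and $x_i=e^{u_i}$. Fix $M>4r+1$, and write $\one=(1,\dots,1)^{\mathrm T}$. Let $E_i$ be the shift $\mu\mapsto\mu+\be_i$. The recurrence in $\mu$ shows that $\mathcal I(\lambda,\mu+MA\one)$ is a fixed power of $q$ times $\prod_i(E_i;q)_M\,\mathcal I(\lambda,\mu)$. The latter equals
\begin{equation}\label{I-int}
\sum_{n\in\Z^r}\int_{\R^r/2\pi\Lambda}e^{-i\theta\cdot An+\bar u\cdot(B+\lambda)+u\cdot(B+\mu)}\prod_i(x_i;q)_M\frac{(q\bar x_i;q)_\infty}{(x_i;q)_\infty}\,d\theta,
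\end{equation}
where $d\theta$ has total mass one. The factors $(x_i;q)_M$ remove the pole of $\psi_0$ on the unit circle.

By properness, $\sum_i\omega(n_i,(An)_i)\geq c_2|n|^2$ for some $c_2>0$. Since $(q;q)_\infty^{-1}=e^{O(1/h)}$, the bound \eqref{J-bound} shows that for large $R$ the terms with $|n|\geq R/h$ have total modulus $o(1)$. We therefore insert a smooth cutoff in $\re u$, equal to one on a large ball. The $i$th factor of the product has modulus $|(qx_i;q)_{M-1}|$. So we may also cut out smoothly the regions $|1-x_i|\le h^{1/4}$, with error $O(h^{(M-1)/4-r})=o(1)$.

On the remaining region,
\begin{equation}\label{EM}
\frac{(q\bar x;q)_\infty}{(x;q)_\infty}=\frac{e^{2i\im\Li(x)/h}}{|1-x|}\big(1+O(h^{1/2})\big).
\end{equation}
Outside a small sector around $[1,\infty)$ with vertex $1$, this is the Euler--Maclaurin formula
$$\log(x;q)_\infty=-\Li(x)/h+\tfrac12\log(1-x)+O(h|1-x|^{-2}).$$
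Inside the sector it follows from \eqref{psi-inv} and $\Li(x)+\Li(1/x)=-\pi^2/6-\frac12\log^2(-x)$. The branch of $\Li$ is immaterial when $n$ is an integer. In each of these two regions the error term is defined for real $n$, and by Cauchy's estimates each derivative in $u$ costs $O(h^{-1/4})$. We patch the regions by a partition of unity with the same derivative bounds.

Poisson summation in $n$ now turns \eqref{I-int} into a positive constant times $h^{-r}$ times a sum, over $m\in\Z^r$, of integrals in $u$ with phase $2\im W_m/h$, where
$$W_m(u)=\sum_i\Li(x_i)+\tfrac12A[u]+2\pi i\,m\cdot u.$$
The gradient of $W_m$ is $Au-\log(1-x)+2\pi im$. Hence the critical pairs $(u,m)$ correspond bijectively to the solutions $\sigma(\lambda)=e^{u\cdot\lambda}$. Away from them the gradient is at least a constant times $1+|m|$. Each integration by parts then gains $O(h^{3/4}/(1+|m|))$, so this part is $o(1)$.

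At $\sigma$ we have $\det W_m''=\delta(\sigma)/\prod(1-x_i)\neq0$. As $W_m$ is holomorphic, the real Hessian of $\im W_m$ has signature zero, and its determinant has modulus $|\det W_m''|^2$. So stationary phase in the $2r$ real variables produces a \emph{positive} multiple of $h^r$. The amplitude at $\sigma$ tends to a positive number, independent of $\lambda$ and $\mu$, times $\overline{\sigma(\lambda)}\sigma(\mu+MA\one)$. This proves \eqref{I-asym}.

Finally, consider \eqref{pairing} at $\tau=0$. Translating $y$ by $\mu\in L$ multiplies $\langle\sigma,\sigma'\rangle$ by $\sigma(\mu)/\sigma'(\mu)$, so $\langle\sigma,\sigma'\rangle=0$ for $\sigma\neq\sigma'$. Also
$$\langle\sigma,\sigma\rangle=\sum_Id\det A_I\prod_{i\in I}(1-x_i)\prod_{i\notin I}x_i=d\,\delta(\sigma)\neq0.$$
Hence some $\langle f_0,\sigma\rangle$ is nonzero if $f_0\neq0$. A nonempty finite sum of exponentials $e^{i\vartheta/h}$ with positive coefficients has positive mean square as a function of $1/h$, so it does not tend to zero.
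\end{proof}

\section{Proofs of Theorems \ref{thm-dual} and \ref{thm-exact}}\label{sec-proof}
In this section $A$ is non-degenerate. Let $\K$ be the field of functions that are meromorphic on all of $\CC$ and periodic. Periods are always positive integers.

\begin{lemma}\label{lem-indep}
\textup{(a)} If periodic meromorphic functions on $\HH$ are linearly independent over $\K$, then they are independent over the meromorphic functions on $\CC'$, and over those on $-\CC'$.

\textup{(b)} Modular functions that are linearly independent over $\CC$ are independent over $\K$.
\end{lemma}
\begin{proof}
In (a), take a shortest relation, with one coefficient equal to $1$. Translation by a common period, in the appropriate direction, preserves the field of coefficients. By minimality the coefficients are periodic, and so they extend to $\CC$. In (b), take a shortest relation over the field of functions meromorphic outside a finite subset of $\R$. Its coefficients are invariant under a subgroup of finite index. The orbits of that subgroup accumulate at every real point, so the coefficients are constant.
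\end{proof}

For $s=(\alpha,\nu)\in\Q^r\times\Q^r$, a \emph{section of type $s$} is a family $f(\cdot\,;\tau)\in V(\tau,\alpha+\nu/\tau)$ that is meromorphic on one or both half-planes. It is \emph{global} if all its values lie in $\K$. The coefficients of \eqref{rec} lie in $\K$. So by Lemma \ref{lem-finite}, the global sections of type $s$ form a finite-dimensional $\K$-space, and every section is a combination of them with meromorphic coefficients. We use the following \emph{moves}, where $\mu\in L$. The new type is shown on the right.
\begin{align*}
&f(\lambda+\mu;\tau),&&(\alpha+\mu,\nu);\\
&e(-\beta(\lambda,\mu))f(\lambda;\tau),&&(\alpha,\nu+\mu);\\
T^{\pm1}f:={}&e(\pm\beta(\lambda,\lambda))f(\lambda;\tau\pm2),&&(\alpha,\nu\pm2\alpha);\\
f^\dagger:={}&\overline{f(\lambda;-\bar\tau)},&&(\alpha,-\nu);\\
\Omega f:={}&\Omega_{\tau,\nu-\alpha/\tau}f(\cdot\,;-1/\tau),&&(\nu,-\alpha).
\end{align*}
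We call the first two \emph{shifts}. If $f$ is global, then $\Omega f$ is meromorphic on $\CC'$. Let $\Sigma$ be the set of types that can be reached from $(B,0)$. It is finite modulo $L\times L$, and each of its elements can be reached from every other.

For $f$ of type $s=(\alpha,\nu)$ and $g$ of type $s':=(-\alpha,\nu)$, put
$$[f,g](\tau):=\langle f(\cdot\,;\tau),g(\cdot\,;-\tau)\rangle=[g,f](-\tau).$$
By \eqref{pairing}, this is unchanged when $f$ and $g$ undergo shifts that keep their types matched. Using also \eqref{adjoint}, we have $[f^\dagger,g^\dagger]=[f,g]^\dagger$ and
\begin{equation}\label{bracket}
[Tf,T^{-1}g](\tau)=[f,g](\tau+2),\qquad[\Omega f,g](\tau)=[f,\Omega g](-1/\tau).
\end{equation}

We also need tuples $(f_c)_{c\in G}$ of sections of one type, with $[f,g]:=\sum_c[f_c,g_{-c}]$. A move acts on a tuple componentwise, followed by a constant matrix. In the above order, these matrices replace $f_c$ by
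$$f_{c+\mu},\quad e(\beta(c,\mu))f_c,\quad e(\mp\beta(c,c))f_c,\quad f_c,\quad d^{-1/2}\sum_{c'}e(\beta(c,c'))f_{c'}.$$
The rules for the bracket remain valid for tuples. By Theorem \ref{thm-S} and the definition of $F_c$, every move takes the tuple $\bF_s=(F_c)_c$ of type $s$ to the tuple $\bF$ of the new type.

The constant matrices generate a finite group $\mathcal G$, closed under complex conjugation. Indeed, they normalize the finite irreducible Heisenberg group generated by the first two kinds, so $\mathcal G$ is finite modulo scalars. Its scalars form a finite group because the determinants of the generators are roots of unity.

A family $(U_s)_{s\in\Sigma}$ of $\K$-spaces of global sections, or of global tuples, is \emph{stable} if every move takes each $U_s$ into the meromorphic span of the space of the new type. By the rules for the bracket, the orthogonal family $U^\perp$ is then stable too.

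\begin{lemma}\label{lem-nondeg}
If $U$ is stable, then the bracket is non-degenerate on $U_{(B,0)}\times U_{(-B,0)}$.
\end{lemma}
\begin{proof}
Let $f\neq0$ lie in one of these two spaces. After multiplication by a power of $q-1$, it is regular and nonzero at $\tau=0$. Theorem \ref{thm-pos} gives $[\Omega^2f,f^\dagger]\neq0$. For a tuple this bracket is $\sum_c[\Omega^2f_c,f_c^\dagger]$, and we add up \eqref{positivity} over $c$. Now $\Omega^2f$ lies in the span of the other space, and $\dagger$ permutes the nonzero elements of the first.
\end{proof}

Let $W_s$ be the smallest $\K$-space of global tuples whose meromorphic span on $\HH$ contains $\bF_s$. If $(w_j)$ is a basis of $W_s$, then $\bF_s=\sum\phi_jw_j$, where the $\phi_j$ are periodic and independent over $\K$. Let $N_s$ be their $\K$-span. It is also the $\K$-span of all the $F_c(\lambda)$.

\begin{lemma}\label{lem-W}
The family $W$ is stable, and for every $s\in\Sigma$ the space of global tuples is $W_s\oplus W^\perp_s$. The projection $\operatorname{pr}$ onto $W$ commutes with all moves.
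\end{lemma}
\begin{proof}
The moves other than $\Omega$ clearly permute the spaces $W_s$. Let $\Omega$ take the type $s$ to $t$. Then
$$\bF_t(\tau)=\sum_j\phi_j(-1/\tau)\,(\Omega w_j)(\tau).$$
Apply a $\K$-linear form that vanishes on $W_t$, and replace $\tau$ by $-1/\tau$. By Lemma \ref{lem-indep}(a), the form vanishes on every $\Omega w_j$, first on $\HH$ and then on $\CC'$. So $W$ is stable. Conversely, a linear form with coefficients meromorphic on $\CC'$ that vanishes on all $\Omega w_j$ vanishes on $\bF_t$, and hence on $W_t$ by the same lemma. So the $\Omega w_j$ span $W_t$. As four applications of $\Omega$ restore the type, the dimensions are equal, and $\Omega$ is injective on the span of $W_s$.

A nonzero element of $W_s\cap W_s^\perp$ could therefore be moved to a nonzero element in the span of $W_{(B,0)}\cap W_{(B,0)}^\perp$. This contradicts Lemma \ref{lem-nondeg}. So the bracket is non-degenerate on $W_s\times W_{s'}$, which gives the decomposition. Both summands are stable.
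\end{proof}

A \emph{finite system} is a family $(X_s)_{s\in\Sigma}$ of finite sets of sections, or of tuples, such that every move maps each $X_s$ onto the set of the new type. A member of a finite system consisting of global sections or tuples will be called \emph{special}.

Special elements are preserved by $\operatorname{pr}$ and by linear combinations over $\CC$, and their $\K$-spans form stable families. Since $\mathcal G$ is finite, the components of a special tuple are special. For the same reason, if $u$ is a special section then the constant tuple $\iota u:=(u)_{c\in G}$ is special, and $F$ belongs to a finite system on $\HH$.

\begin{lemma}\label{lem-special}
\textup{(a)} If $f$ and $g$ belong to finite systems, then $[f,g]$ is invariant under a subgroup of finite index in $\mathrm{SL}_2(\Z)$.

\textup{(b)} The values of a special section are Laurent polynomials in a fractional power of $q$.
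\end{lemma}
\begin{proof}
(a) Because of the shifts, there are only finitely many brackets between members of the two systems. By \eqref{bracket} they are permuted by $\tau\mapsto\tau+2$ and $\tau\mapsto-1/\tau$. These generate a subgroup $\Gamma_\theta$ of index three.

(b) Let $P$ be the set of all poles of members of the system. By Lemma \ref{lem-finite} it has no accumulation point in $\CC$, and it is invariant under $\tau\mapsto\tau\pm2$. Each member is $\Omega u$ for another member $u$, so $\tau\in P\cap\CC'$ implies $-1/\tau\in P$. A point $\tau\in P$ would thus give points $-1/(\tau+2n)\in P$ accumulating at $0$. Hence all members are entire. On a vertical strip in $\re\tau\geq1$ the values $u(\lambda;-1/\tau)$ are bounded, so $(\Omega u)(\lambda;\tau)$ has modulus at most $e^{O(|\tau|)}$ by Lemma \ref{lem-Z}. A periodic entire function with this bound is a Laurent polynomial.
\end{proof}

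The dual sums enter through the following section of type $(B,0)$ on the lower half-plane:
\begin{equation}\label{F-dual}
F^\vee(\lambda;\tau):=f_{(A,B+\lambda,0)^\star}(q^{-1}).
\end{equation}

\begin{lemma}\label{lem-dual}
The section $F^\vee$ belongs to a finite system.
\end{lemma}
\begin{proof}
Let $f$ be a section for $A^{-1}$ on $\HH$, of type $(A^{-1}\alpha,A^{-1}\nu)$. Put
\begin{gather*}
\chi_{\alpha,\nu}(\lambda;\tau):=q^{\frac r{24}-\frac12A^{-1}[\alpha+\lambda]}e(-\lambda\cdot A^{-1}\nu),\\
(\mathcal Df)(\lambda;\tau):=\chi_{\alpha,\nu}(\lambda;\tau)\,\overline{f(A^{-1}\lambda;\bar\tau)}.
\end{gather*}
Then $\mathcal Df$ is a section for $A$ of type $(\alpha,\nu)$; the two terms on the right of \eqref{rec} are interchanged. The matrix $A^{-1}$ maps $\Pi_I$ to the parallelepiped for $A^{-1}$ and the complement of $I$. Comparing terms in \eqref{pairing}, we find that the pairing of $\mathcal Df$ and $\mathcal Dg$ is the complex conjugate of that of $f$ and $g$.

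Let a star mark the objects attached to $A^{-1}$. Then $d^\star=d\det A$ and
$$\beta(\lambda,\mu)+\beta^\star(A^{-1}\lambda,A^{-1}\mu)=\lambda\cdot A^{-1}\mu\bmod\Z.$$
For $\xi=\alpha+\nu/\tau$, formula \eqref{Z-dual} therefore becomes
$$K_{\tau,\xi}(\lambda,\mu)=e(-\alpha\cdot A^{-1}\nu)\chi_{\alpha,\nu}(\lambda;\tau)\chi_{\nu,\alpha}(\mu;1/\tau)\,\overline{K^\star_{\bar\tau,A^{-1}\bar\xi}(A^{-1}\lambda,A^{-1}\mu)}.$$
So $\mathcal D$ intertwines the two moves $\Omega$ up to the factor $e(-\alpha\cdot A^{-1}\nu)$. By direct substitution, it intertwines the first shift up to $e(-\mu\cdot A^{-1}\nu)$, the move $T$ up to $e(r/12-A^{-1}[\alpha])$, and the second shift and $\dagger$ exactly. On $\Sigma$ all these factors lie in one finite group of roots of unity. Apply $\mathcal D$ to a finite system containing the total sum for $A^{-1}$, and multiply by this group. The result is a finite system containing $F^\vee$.
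\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-dual}]
Write $\phi=f_{A,B,C}$. By Lemma \ref{lem-W}, every $\chi\in N_s$ equals $[\bF_s,g_\chi]$ for a unique $g_\chi\in W_{s'}$. We first show that $g_\phi$ is special.

Let $\mathcal O$ be the $\Gamma_\theta$-orbit of $\phi$. It is a finite set of periodic functions, closed under $\dagger$. Let $\chi\in\mathcal O\cap N_s$. By \eqref{bracket},
\begin{equation}\label{lift}
[\bF,\Omega g_\chi](\tau)=\chi(-1/\tau).
\end{equation}
The tuple $\Omega g_\chi$ is a combination of a basis of $W$ with coefficients meromorphic on $\CC'$. The right-hand side of \eqref{lift} is periodic, so Lemma \ref{lem-indep}(a) forces these coefficients to lie in $\K$. Thus $\Omega g_\chi=g_{\chi(-1/\tau)}$ on all of $\CC'$. The other moves take $g_\chi$ to the tuple attached to $\chi$, $\chi(\tau\mp2)$ or $\chi^\dagger$. So the moves give injections between the finite sets $\{g_\chi:\chi\in\mathcal O\cap N_s\}$. They are bijections since each type can be reached from every other. Hence $g_\phi$ is special.

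Next we pass from tuples to sections. Apply Lemma \ref{lem-nondeg} to the family of all global sections. It gives a global section $g$ of type $(-B,0)$ that represents the linear form $f\mapsto q^Cf(0)$. Then $\phi=[F,g]=[\bF,\iota g]$, so $\operatorname{pr}\iota g=g_\phi$. By Lemma \ref{lem-nondeg} again, $g=g_1+g_2$, where $g_1$ lies in the $\K$-span of the special sections and $g_2$ is orthogonal to all special sections of type $(B,0)$. The tuple
$$w:=\operatorname{pr}\iota g_2=g_\phi-\operatorname{pr}\iota g_1$$
lies in the $\K$-span of the special tuples. For every special tuple $v$ of type $(B,0)$ we have $[v,w]=[\operatorname{pr}v,\iota g_2]=0$, because the components of $\operatorname{pr}v$ are special. A third use of Lemma \ref{lem-nondeg} gives $w=0$. Therefore $[F,g_2]=[\bF,w]=0$ and $\phi=[F,g_1]$.

So $\phi$ lies in the $\K$-span of the functions $[F,u]$ with $u$ special. By Lemma \ref{lem-special}, these are finite combinations of Nahm sums and are invariant under subgroups of finite index. A Nahm sum has modulus at most $\exp O(\im\tau+1/\im\tau)$, so they are meromorphic at the cusps. Lemma \ref{lem-indep}(b) now gives a single special section $u$ with
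$$\phi=[F,u].$$
By \eqref{pairing} and Lemma \ref{lem-special}(b), the linear form $[\,\cdot\,,u]$ has the shape $f\mapsto\sum_ja_jq^{C_j}f(\lambda_j)$. This gives \eqref{rewrite} with $B_j=B+\lambda_j$. By \eqref{F-dual}, we have
$$f^\star(\tau)=[F^\vee,u](-\tau),$$
which is modular by Lemmas \ref{lem-dual} and \ref{lem-special}(a).

It remains to compare the asymptotics, which will also show that $f^\star\neq0$. By \cite[Section 2]{VZ}, there are $c_3,c_4>0$ and polynomials $P_k$, all depending only on $A$, such that
\begin{equation}\label{radial}
f_{A,B,0}(e^{-h})\sim c_3e^{c_4/h}\prod_i\sigma_0(\be_i)^{B_i}\Big(1+\sum_{k\geq1}P_k(B)h^k\Big).
\end{equation}
Apply this to $A$ and to $A^{-1}$. Both $F(\lambda)/F(0)$ and $F^\vee(\lambda)/F^\vee(0)$ then have formal expansions in powers of $\tau$, whose coefficients are $\sigma_0(\lambda)$ times polynomials in $\lambda$. Both expansions satisfy \eqref{rec}. If they differed, the lowest coefficient of the difference would lie in $V(0,B)$, which is spanned by characters. It would thus be a constant multiple of $\sigma_0$. This is impossible, as it vanishes at $\lambda=0$. So the expansions agree, and \eqref{rewrite} gives $f^\star/f_{(A,B,C)^\star}=1+O(h^k)$.
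\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-exact}]
All solutions are conjugate to the simple solution $\sigma_0$. So $A$ is non-degenerate, and the quotient $E$ of the group algebra $\Q[L]$ by the relations \eqref{nahm-eq} is a field, embedded in $\R$ by $\sigma_0$.

Suppose that $f_{A,B,C}$ is modular. Let $t$ be a fractional power of $q$ such that $q^C$, all $q^{C_j}$ and all coefficients of \eqref{rec} for $\xi=B$ are integral powers of $t$. Consider the module over the local ring $\Q[t]_{(t-1)}$ with generators $f(\lambda)$ and relations \eqref{rec}. It is finitely generated by Lemma \ref{lem-finite}, and its reduction modulo $t-1$ is $E$. By Nakayama's lemma, it is generated by elements $f(\mu_k)$ for which the numbers $\sigma_0(\mu_k)$ form a $\Q$-basis of $E$. By \eqref{radial}, the sums $F(\mu_k)$ are linearly independent over $\Q(t)$.

Hence every linear relation over $\Q(t)$ among the $F(\lambda)$ follows from \eqref{rec}, and so it also holds for $F^\vee$. The same is true over $\CC(t)$, since Nahm sums have rational coefficients. Applied to \eqref{rewrite}, this gives $f_{(A,B,C)^\star}=f^\star$, which is modular. The converse follows on replacing $A$ by $A^{-1}$.
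\end{proof}

\section{A Byproduct and Concluding Remarks}\label{sec-remarks}
In Wang's counterexamples \cite{Wang}, the dual sum is a sum of two modular forms of weights $0$ and $1$. This cannot happen for non-degenerate matrices.

\begin{corollary}
Let $A$ be non-degenerate. Suppose that $f_{A,B,C}=\sum_k\chi_k$ is a finite sum, where $\chi_k$ is a modular form of weight $k\in\Z$ on a subgroup of finite index, possibly with poles at the cusps. Then $\chi_k=0$ for $k\neq0$.
\end{corollary}
\begin{proof}
Put $\tilde\chi_k=\tau^{-k}\chi_k(-1/\tau)$, which is periodic. By \eqref{lift}, $\sum\tau^k\tilde\chi_k$ lies in the span of some $N_s$ over the meromorphic functions on $-\CC'$. Translating repeatedly by a negative period separates the powers of $\tau$. Lemma \ref{lem-indep}(a) then gives $\tilde\chi_k\in N_s$.

Fix $k$ with $\chi_k\neq0$, and let $\mathcal O$ be its orbit under $\dagger$ and the weight $k$ action of $\Gamma_\theta$. As in the proof of Theorem \ref{thm-dual}, we have $\Omega g_\chi=(-\tau)^kg_{\tilde\chi}$ for $\chi\in\mathcal O\cap N_s$, and these tuples span a nonzero stable family. By Lemma \ref{lem-nondeg} we may choose $\chi,\rho\in\mathcal O$ with $[g_{\tilde\chi},g_\rho]\neq0$. Now \eqref{bracket} gives
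$$\tau^{2k}[g_{\tilde\chi},g_\rho](\tau)=[g_\chi,g_{\tilde\rho}](-1/\tau).$$
Both brackets lie in $\K$, and this identity makes them meromorphic at $\infty$. So they are constant, and $k=0$.
\end{proof}

We next justify the claim that non-degenerate matrices are dense. Suppose that $u$ violates properness, and let $I$ be its support. Then $u$ is a null vector of the matrix obtained from $A_I$ by subtracting $1$ from the diagonal entries with $u_i>0$. So $A$ is proper outside finitely many explicit hypersurfaces. Now let $A$ be proper, and let a prime $\ell$ divide the numerators of all its entries. Since the $x_i$ are units, $\delta(\sigma)\equiv\prod x_i\not\equiv0$ modulo any prime above $\ell$. Thus $A$ is non-degenerate, and such matrices are dense.

Theorem \ref{thm-dual} makes no torsion assumption on the solutions. For example, the matrix $\frac12\left(\begin{smallmatrix}3&1\\1&3\end{smallmatrix}\right)$ of Vlasenko and Zwegers \cite{VZ} has modular Nahm sums and is non-degenerate. Its solutions are given by $x_1=x_2=x$ with $1-x=\pm x^2$, and those with the minus sign are not torsion in the Bloch group.

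For a degenerate matrix, the function $Z$ may have poles, and multiple solutions or solutions at infinity may contribute to \eqref{I-asym}. Our positivity argument does not cover these contributions. Does Theorem \ref{thm-dual} hold for every positive definite rational matrix?

\end{document}
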